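\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Stability of individually eventually positive semigroups]{A Direct Proof of Stability for Individually Eventually Positive Semigroups on $L^p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Arnold's theorem that growth bound and spectral bound agree for individually eventually positive $C_0$-semigroups on $L^p$. Baire's theorem, applied to the positive cone, shows that the orbit of one fixed vector compensates for all failures of positivity after one fixed time. The monotonicity of the tails of an orbit then forces the resolvent to blow up at the growth bound. The proof needs neither operator ranges nor Datko's theorem, and it uses the Laplace formula for the resolvent only to the right of the growth bound.
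\end{abstract}

\maketitle

\section{Introduction}

A $C_0$-semigroup $(T_t)_{t\ge0}$ on a complex Banach lattice $E$ is called \emph{individually eventually positive} if each $f\in E_+$ admits a time $t_f\ge0$ with
\[
T_tf\ge0\qquad(t\ge t_f).
\]
It is \emph{uniformly eventually positive} if one time serves for all $f\in E_+$.

For positive semigroups on $L^p$, the equality of the growth bound $\omega_0(T)$ and the spectral bound $s(A)$ of the generator is due to Weis \cite{Weis95}; other proofs are in \cite{MS,Weis98}. Vogt \cite{Vogt} found an elementary proof that covers uniformly eventually positive semigroups. He asked about the individual case, which was known for $p=1,2$ \cite[Theorem 7.8]{DGK}, and Arnold \cite{Arnold} settled it for $1<p<\infty$. The purpose of this note is to give a simpler proof of that result.

\begin{thm}\label{thmMain}
Let $(\Omega,\mu)$ be any measure space and let $1\le p<\infty$. If $A$ generates an individually eventually positive $C_0$-semigroup $(T_t)_{t\ge0}$ on $L^p(\Omega,\mu)$, then
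\[
\omega_0(T)=s(A).
\]
\end{thm}

The proof in \cite{Arnold} has two parts. The first extends an operator-range principle of Arora and Gl\"uck \cite{AG23,AG24} and, with the open mapping and closed graph theorems, derives a domination estimate in the principal ideals generated by an orbit. The second follows Vogt. It rewrites averages of an orbit as convolutions, bounds them by means of the Laplace representation of the resolvent up to $s(A)$ \cite[Proposition 7.1]{DGK}, and ends with Datko's theorem. The same domination estimate underlies the later results in \cite[Section 5]{ArnoldKreiss}.

We replace both parts. For the first, we allow the dominating vector to be enlarged by a multiple of one fixed vector. The resulting estimate follows at once from Baire's theorem, and it holds from a time that is independent of all the vectors involved. For the second, we consider the tails
\[
\Big(\int_s^\infty|e^{-\lambda r}T_rf|^p\,dr\Big)^{1/p},\qquad\lambda>\omega_0(T).
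\]
They decrease with $s$ and are dominated by an orbit, whose integral is a value of the resolvent. This gives a lower bound for $\norm{R(\lambda,A)}$ of order $(\lambda-\omega_0(T))^{-1}$.

Several ideas are borrowed. Taking the $L^p$-norm in time at each point of $\Omega$ and estimating it by duality is Vogt's device \cite[Lemma 1]{Vogt}. Using domination in place of uniform eventual positivity is the idea of \cite{Arnold}. Baire's theorem has been applied to eventual properties in \cite{AG23,Peruzzetto}, and its use on a cone is familiar from uniform boundedness principles such as \cite[Theorem 3.5]{Thieme}. Measuring a vector by the $L^p$-norm of its orbit comes from the Datko--Pazy theorem.

\subsection*{Notation and terminology}
We write $E_+$ for the positive cone of $E$, and recall that $|x|=\sup_{|\theta|=1}\Re(\theta x)$ for $x\in E$. The conjugate exponent of $p$ is $p'$. We set $R(\lambda,A):=(\lambda-A)^{-1}$ and
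\[
s(A):=\sup\{\Re\lambda:\lambda\in\sigma(A)\},\qquad
\omega_0(T):=\inf_{t>0}\frac{\log\norm{T_t}}{t}=\lim_{t\to\infty}\frac{\log\norm{T_t}}{t}.
\]
From semigroup theory we need only that $s(A)\le\omega_0(T)$ and that $R(\lambda,A)f=\int_0^\infty e^{-\lambda t}T_tf\,dt$ for $\lambda>\omega_0(T)$; see \cite[Theorem II.1.10]{EN}.

A continuous $p$-integrable map from $[0,\infty)$ to $L^p(\Omega,\mu)$ has separable range, so its values are supported in one $\sigma$-finite set. As usual, we identify it with a jointly measurable function and compute integrals in time pointwise almost everywhere on $\Omega$; see \cite[Proposition 1.2.24]{HNVW}.

\subsection*{Organization of the paper}
Section 2 contains the domination estimate. Section 3 contains the proof of Theorem \ref{thmMain} and a remark on AM-spaces.

\section{A domination principle on the positive cone}

A positive operator $T$ satisfies $|Tx|\le Tu$ whenever $|x|\le u$. The following substitute is all that we use of eventual positivity.

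\begin{lemma}\label{lemDom}
Let $(T_t)_{t\ge0}$ be an individually eventually positive $C_0$-semigroup on a complex Banach lattice $E$. There exist $\tau\ge0$ and $g\in E_+$ such that, for all $x\in E$ and $u\in E_+$ with $|x|\le u$,
\begin{equation}\label{eqDom}
|T_tx|\le T_t\big(u+\norm{u}g\big)\qquad(t\ge\tau).
\end{equation}
\end{lemma}

\begin{proof}
The closed cones $K_n:=\{y\in E_+: T_ty\ge0\text{ for all }t\ge n\}$, $n\in\mathbb N$, cover the complete metric space $E_+$. By Baire's theorem, some $K_\tau$ contains a ball of $E_+$, say with centre $g$. Multiplying this ball by a large scalar, we may assume that its radius exceeds $2$. Thus
\begin{equation}\label{eqBaire}
T_t(g+y)\ge0\qquad(t\ge\tau,\ y\in E_+,\ \norm{y}\le2).
\end{equation}
Fix $t\ge\tau$. For these $y$ the vector $T_ty=T_t(g+y)-T_tg$ is real, so $T_t$ commutes with taking real parts.

By homogeneity we may assume $\norm{u}=1$. For $|\theta|=1$, the vector $y:=u-\Re(\theta x)$ satisfies $0\le y\le2u$, and \eqref{eqBaire} gives $\Re(\theta T_tx)\le T_t(u+g)$. Now take the supremum over $\theta$.
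\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thmMain}]
There is nothing to prove if $\omega_0(T)=-\infty$. After rescaling we may therefore assume that $\omega_0(T)=0$, so that $\norm{T_t}\ge1$ for all $t$. It suffices to show that $0\in\sigma(A)$.

Take $\tau$ and $g$ from Lemma \ref{lemDom} and fix $\lambda>0$. The semigroup $S_t:=e^{-\lambda t}T_t$ decays exponentially and satisfies \eqref{eqDom} with the same $\tau$ and $g$. For $f\in L^p(\Omega,\mu)$, define
\begin{equation}\label{eqQ}
Qf:=\Big(\int_0^\infty|S_rf|^p\,dr\Big)^{1/p}
=\sup_{h\in D}\Big|\int_0^\infty h(r)S_rf\,dr\Big|.
\end{equation}
Here $D$ is a countable subset of the unit ball of $L^{p'}(0,\infty)$ that norms the separable space $L^p(0,\infty)$, and the equality is scalar duality at almost every point of $\Omega$. By Tonelli's theorem, $\norm{Qf}^p=\int_0^\infty\norm{S_rf}^p\,dr$. Since $S_1f=S_{1-r}S_rf$ for $0\le r\le1$, there is a constant $M$, depending on $\lambda$ but not on $f$, with
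\begin{equation}\label{eqNorm}
\norm{S_1f}\le M\norm{Qf}\qquad\text{and}\qquad\norm{Qf}\le M\norm{f}.
\end{equation}

Put $G:=Qf+\norm{Qf}g$. Apply \eqref{eqDom} to $x=\int_0^\infty h(r)S_rf\,dr$ and $u=Qf$, move $S_s$ under the integral, and take the supremum over $h\in D$. This yields
\begin{equation}\label{eqTail}
0\le Q(S_sf)\le S_sG\qquad(s\ge\tau).
\end{equation}
The function $Q(S_sf)=\big(\int_s^\infty|S_rf|^p\,dr\big)^{1/p}$ decreases as $s$ increases. Hence, averaging \eqref{eqTail} over $[\tau,b]$ with $b:=\tau+1/\lambda$, we get
\[
Q(S_bf)\le\lambda\int_\tau^bS_sG\,ds\le\lambda\int_\tau^\infty S_sG\,ds=\lambda R(\lambda,A)S_\tau G.
\]
Taking norms, we find that for every $f$,
\[
\norm{Q(S_bf)}\le q\norm{Qf},\qquad\text{where }q:=(1+\norm{g})\norm{S_\tau}\norm{\lambda R(\lambda,A)}.
\]
Iterating this inequality and using \eqref{eqNorm} gives $\norm{S_{nb+1}f}\le M\norm{Q(S_{nb}f)}\le M^2q^n\norm{f}$, so
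\[
e^{-\lambda(nb+1)}\le\norm{S_{nb+1}}\le M^2q^n\qquad(n\in\mathbb N).
\]
Taking $n$-th roots and letting $n\to\infty$, we obtain $q\ge e^{-\lambda b}=e^{-\lambda\tau-1}$, that is,
\[
\norm{R(\lambda,A)}\ge\frac{1}{e\,(1+\norm{g})\norm{T_\tau}}\cdot\frac1\lambda.
\]
As $\tau$ and $g$ do not depend on $\lambda$, the resolvent is unbounded as $\lambda\downarrow0$. Hence $0\in\sigma(A)$.
\end{proof}

\begin{remark}
The same proof gives $\omega_0(T)=s(A)$ for individually eventually positive semigroups on an AM-space (see \cite{AG22} and \cite[Section 3]{Arnold}). Replace \eqref{eqQ} by $Qf:=\sup_{r\ge0}|S_rf|$. The set $\{|S_rf|:r\ge0\}$ is relatively compact, so in an AM-space its finite suprema converge in norm. Thus $Qf$ exists and $\norm{Qf}=\sup_{r\ge0}\norm{S_rf}$, which gives \eqref{eqNorm}. Estimate \eqref{eqTail} follows from \eqref{eqDom} with $x=S_rf$ and $u=Qf$. The tails $Q(S_sf)=\sup_{r\ge s}|S_rf|$ again decrease, and the rest is unchanged.
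\end{remark}

\end{document}
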